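\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\QCH}{\mathrm{QCH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ee}{\mathbf e}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[Pencils and Chow groups]{Pencils of equations and the triviality of\\ Chow groups of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give new bounds for the triviality of the rational Chow group of $r$-cycles on a subscheme of $\p^n$ defined by $s$ equations of degree at most $d$. The inequality of Hirschowitz and Iyer is shown to suffice without their two further hypotheses, and to be the first of $s$ sufficient inequalities. The last of these asks only for $n$ of size $(r+s)^{d-1}/d!$, and applies to varieties which contain no $r$-plane. We deduce new cases of the conjectured optimal bound, and we reduce the whole conjecture to the case of hypersurfaces.
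\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The triviality conjecture}

Fix integers $2\le d_1\le\dots\le d_s=d$. We say that a closed subscheme $Y\subset\p^n$ has \emph{type} $(d_1,\dots,d_s)$ if it is defined by $s$ forms of these degrees. Nothing is assumed about its dimension or its singularities. The group $\QCH_r(Y):=\mathrm{CH}_r(Y)\otimes\Q$ is called \emph{trivial} if the degree maps it isomorphically to $\Q$. Hodge theory suggests the following statement, see \cite[Conjecture 1.9]{Pa}.

\begin{conj}\label{conj}
For a smooth complete intersection $Y\subset\p^n$ of type $(d_1,\dots,d_s)$, the group $\QCH_r(Y)$ is trivial as soon as
$$n\ge rd+\sum_{i=1}^s d_i .$$
\end{conj}

\subsection{Earlier bounds}

The conjecture was proved by Roitman \cite{Ro} for $r=0$, and by Otwinowska \cite{Ot} for $d=2$. For $d\ge3$, Esnault, Levine and Viehweg \cite{ELV} obtained the triviality when
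\begin{equation}\label{elv}
n\ge\sum_{i=1}^s\binom{d_i+r}{r+1}.
\end{equation}
To express the later bounds, we set
$$b_c(e):=\frac1c\left(\binom{c+e}{e}-1\right).$$
The inequality $\rho+r\ge n-s$ in the main theorem of Hirschowitz and Iyer \cite{HI} then becomes
\begin{equation}\label{hi}
n\ge r+\sum_{i=1}^s b_{r+1}(d_i).
\end{equation}
They deduce from it the triviality of $\QCH_r(Y)$ under two further hypotheses: that $d_{s-1}<d_s$, and that $\QCH_{r+1}(Y')$ is trivial, where $Y'$ is cut out by the first $s-1$ equations. (They also allow $Y'$ to be a union of components of a complete intersection, a variant which we do not consider.)

For $s=1$, inequality \eqref{hi} is the bound of Lewis and of Otwinowska, see \cite{Ot} and \cite[\S1.7]{HI}. For $r=1$, it is the range in which Voisin \cite{V3} proves the generalized Hodge conjecture in coniveau $2$. Both \eqref{elv} and \eqref{hi} force $Y$ to be covered by $r$-planes. Our aim is to go beyond this situation.

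\subsection{Divisibility and level planes}

We call a scheme \emph{$c$-divisible} if its rational motive with compact support is the $c$-th Tate twist of an effective motive (see \S\ref{divisible}). This is the geometric counterpart of having a number of $\mathbb F_q$-points divisible by $q^c$. For a sequence $\ee=(e_1,\dots,e_m)$ of positive integers, we consider the following property.

\begin{quote}
$D(N,c;\ee)$: for every scheme $S$, and all $g_1,\dots,g_m$ in $\mathcal O(S)[x_1,\dots,x_N]$ with $\deg g_i\le e_i$, the zero scheme $Z(g_1,\dots,g_m)\subset S\times\A^N$ is $c$-divisible.
\end{quote}

The order of the $e_i$ is irrelevant, and the $g_i$ may be zero or inhomogeneous. The link with Chow groups is made in \S\ref{divisible}:

\begin{pro}\label{chow}
If $D(n+1,r+1;d_1,\dots,d_s)$ holds, then $\QCH_j(Y)$ is trivial for $0\le j\le r$ and every $Y\subset\p^n$ of type $(d_1,\dots,d_s)$.
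\end{pro}

Our source of divisibility is provided by \emph{level planes}, that is, affine subspaces on which all the equations are constant. They play the role of the strong planes of \cite{HI}, and of the planes covering a hypersurface of $\p^{n+1}$ in \cite{Ot}. Following Bloch, Esnault and Levine \cite{BEL}, we work in the complement of the zero scheme, which is smooth. In \S\ref{level} we prove:

\begin{pro}\label{planes}
Let $c\ge1$. Property $D(N,c;\ee)$ holds if
$$N\ge c+\sum_i b_c(e_i)\qquad\text{and}\qquad N\ge 2c-1+\sum_i e_i.$$
The second inequality follows from the first if $c=1$ or if some $e_i\ge3$.
\end{pro}

\subsection{Two small steps}

The parameter scheme $S$ allows us to replace two equations by the pencil which they span. An extra variable allows us to change a degree. This gives, in \S\ref{pencils}:

\begin{pro}\label{steps}
For $e\ge1$ and any (possibly empty) sequence $\ee$:

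(i) $D(N,c+1;e,\ee)$ implies $D(N,c;e,e,\ee)$;

(ii) $D(N+1,c;e+1,\ee)$ implies $D(N,c;e,\ee)$.
\end{pro}

The first step is a form of the Cayley trick, which is classical for intersections of quadrics; see \cite{Jiang} for its effect on Chow groups. Together, the two steps are a motivic version of Hou's deduction \cite{Hou} of Katz's congruence for several polynomials from Ax's congruence for one.

\subsection{The main theorem}

We use these steps to merge the last $k+1$ equations into a single one.

\begin{thm}\label{main}
Suppose $d\ge3$ and $r\ge0$. Choose an integer $k$ with $0\le k\le s-1$, set $c:=r+k+1$, and assume
\begin{equation}\label{new}
n\ \ge\ r+k+b_c(d)+\sum_{i<s-k}b_c(d_i)-\sum_{i\ge s-k}(d-d_i).
\end{equation}
Then $\QCH_j(Y)$ is trivial for $0\le j\le r$ and every $Y\subset\p^n$ of type $(d_1,\dots,d_s)$.
\end{thm}

For $k=0$, inequality \eqref{new} is \eqref{hi}. Hence the two further hypotheses of \cite{HI} can be dropped. For $k=s-1$, we see that
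$$n\ge r+s-1+b_{r+s}(d)$$
is sufficient for any $s$ equations of degree at most $d$. Here the contributions of the equations are no longer added up.

To compare the bounds, first fix the type, let $t$ be the number of $d_i$ equal to $d$, and let $r$ go to infinity. The right-hand sides of \eqref{elv}, of \eqref{hi}, and of \eqref{new} with $k=s-1$ are respectively equivalent to
$$\frac{t\,d\,r^{d-1}}{d!},\qquad \frac{t\,r^{d-1}}{d!},\qquad \frac{r^{d-1}}{d!}.$$
If $s$ grows too, the exponent improves: for $s=r$ equations of degree $d$, the first two bounds have order $r^d$ and ours has order $r^{d-1}$. On the other hand, for fixed $r,s$ and large $d$ the best choice is $k=0$, and the gain over \cite{HI} is then only the removal of hypotheses.

The following table gives the least admissible $n$ in some examples.

\begin{center}
\begin{tabular}{c|c|r|r|r|c}
type & $r$ & \eqref{elv} & \eqref{hi} & \eqref{new} & Conjecture \ref{conj}\\ \hline
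$(2,3)$ & 2 & 14 & 12 & 11 & 11\\
$(3,3)$ & 1 & 12 & 10 & 9 & 9\\
$(3,3,3,3)$ & 1 & 24 & 19 & 15 & 15\\
$(3,3,3,3,3)$ & 20 & 1265 & 502 & 155 & 75\\
$(4,4,4,4,4)$ & 20 & 10120 & 3032 & 974 & 100
\end{tabular}
\end{center}

\noindent
In the fourth example, a dimension count shows that the general $Y$ contains no $20$-plane as long as $n\le441$.

\subsection{New cases of the conjecture}

In small degrees we reach the conjectured bound. The next two results are proved in \S\ref{cases}.

\begin{cor}\label{small}
Conjecture \ref{conj} holds

(i) for $d=3$ and $r+s\le5$;

(ii) for $\dim Y\le8$, except possibly for $1$-cycles on complete intersections of type $(2,4)$ in $\p^{10}$.
\end{cor}

For equations with separated variables we reach it for all $d$, $s$ and $r$. The case of smooth hypersurfaces is due to Voisin \cite{V1}.

\begin{thm}\label{split}
Suppose that the coordinates of $\p^n$ are partitioned into $r+s$ blocks of size at least $d$, one of which has size at least $d+1$. Let $Y$ be defined by $s$ forms of degree $d$, in which no monomial involves two different blocks. Then $\QCH_r(Y)$ is trivial. In particular, Conjecture \ref{conj} holds for all systems of diagonal equations $\sum_j a_{ij}x_j^d=0$.
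\end{thm}

\subsection{The case of hypersurfaces}

We do not prove Conjecture \ref{conj} in general, and for $s=1$ we do not improve the bound of Lewis and Otwinowska. However, we show in \S\ref{reduction} that hypersurfaces are the only obstacle.

\begin{thm}\label{red}
Let $d\ge3$. Suppose that Conjecture \ref{conj} holds for all smooth complex hypersurfaces of degree $d$. Then its conclusion holds for every complex $Y\subset\p^n$, smooth or not, of any type $(d_1,\dots,d_s)$ with $d_s=d$.
\end{thm}

\subsection{The base field}

The base field $K$ is algebraically closed, of any characteristic, except in \S\ref{reduction} where $K=\C$. Schemes are quasi-projective over $K$.

\section{Divisible schemes}\label{divisible}

In this section we collect the formal properties of divisibility and prove Proposition \ref{chow}.

Let $\DM$ be Voevodsky's category of effective geometric motives over $K$, with rational coefficients. It is triangulated and idempotent complete. We write $P\tw c$ for $P(c)[2c]$. The functor $P\mapsto P\tw c$ is fully faithful \cite{Voe2}, so its essential image $\DM\tw c$ is a triangulated subcategory, stable under direct summands.

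We denote by $M(V)\in\DM$ the motive \emph{with compact support} of a scheme $V$. By definition, $V$ is $c$-divisible if $M(V)\in\DM\tw c$. Thus every scheme is $0$-divisible. We use three known facts.

\smallskip
\noindent\textbf{(M1)} (\cite[\S4]{Voe1}, and \cite{Ke} in positive characteristic.) The motive $M(V)$ depends only on $V_{\rm red}$, and is covariant for proper maps. A closed subscheme $Z\subset V$ gives a distinguished triangle
$$M(Z)\to M(V)\to M(V\setminus Z)\to M(Z)[1].$$
For a vector bundle $E$ of rank $e$ on $V$, we have $M(E)\simeq M(V)\tw e$. Finally $\Hom(\Q\tw j,M(V))=\QCH_j(V)$ for $j\ge0$, compatibly with proper push-forward.

\smallskip
\noindent\textbf{(M2)} (The Chow weight structure of \cite{Bo}; see also \cite[\S4.1]{BS}.) Let $\DM_{\ge0}$, respectively $\DM_{<0}$, be the class generated under extensions and direct summands by the $M(W)[i]$, with $W$ smooth projective and $i\ge0$, respectively $i<0$. Then $\Hom(\DM_{<0},\DM_{\ge0})=0$. Every object $P$ fits in a distinguished triangle $P^-\to P\to P^+\to P^-[1]$ with $P^-\in\DM_{<0}$ and $P^+\in\DM_{\ge0}$. Moreover $M(V)\in\DM_{\ge0}$ for every $V$.

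\smallskip
\noindent\textbf{(M3)} (\cite{Jin}, combined with proper base change \cite{CD}.) Let $B$ be smooth, and let $X,X'$ be smooth equidimensional $K$-schemes, projective over $B$. A class in $\QCH_{\dim X-i}(X\times_BX')$ defines, for every $S\to B$, a morphism $M(X_S)\to M(X'_S)\tw i$. (For $i<0$, twist the source instead.) This construction is linear and compatible with the composition of relative correspondences \cite{CH}. The graph of a $B$-morphism acts by push-forward.

\begin{lemma}\label{formal}
(i) Let $Z\subset V$ be closed. If two of $Z$, $V$, $V\setminus Z$ are $c$-divisible, so is the third.

(ii) $V\times\A^1$ is $(c+1)$-divisible if and only if $V$ is $c$-divisible. The total space of a Zariski locally trivial $\A^c$-bundle is $c$-divisible.

(iii) Let $L^\times$ be the complement of the zero section in a line bundle $L$ on $V$. Then $L^\times$ is $c$-divisible if and only if $V$ is.

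(iv) Let $I\to U$ be projective and surjective, with $U$ smooth. If $I$ is $c$-divisible, so is $U$.
\end{lemma}

\begin{proof}
Item (i) and the first assertion of (ii) follow from (M1) and the full faithfulness of the twist. For the second assertion of (ii), stratify the base so that the bundle is trivial on each stratum, and use (i).

(iii) If $V$ is $c$-divisible, then so is $L$, and so is $L^\times$ by (i). Conversely, let $L^\times$ be $c$-divisible, and suppose that $V$ is $j$-divisible for some $j<c$. Then $L$ and $L^\times$ are $(j+1)$-divisible, hence so is the zero section $V$. We conclude by induction from $j=0$.

(iv) We may suppose $U$ connected. Choose a closed subvariety of $I$ which is generically finite and surjective over $U$, and a smooth projective alteration $U'$ of it (that is, $U'$ is smooth over $K$ and projective over the subvariety). Apply (M3), with $B=S=U$, to the graph of $\pi:U'\to U$ and to its transpose. Their composite is $\deg(\pi)[U]$, so $\pi_*:M(U')\to M(U)$ has a section. Since $\pi_*$ factors through $M(I)$, the motive $M(U)$ is a direct summand of $M(I)$.
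\end{proof}

The next lemma is an instance of the weight arguments of \cite{BS}.

\begin{lemma}\label{weight}
Let $0\le j<c$, let $P\in\DM$, and let $V$ be a scheme. Then every composite $\Q\tw j\to P\tw c\to M(V)$ is zero. In particular $\QCH_j(V)=0$ if $V$ is $c$-divisible.
\end{lemma}

\begin{proof}
Since $M(W)\tw c$ is a summand of $M(W\times\p^c)$, twisting preserves the two classes in (M2). Hence the restriction of $P\tw c\to M(V)$ to $P^-\tw c$ vanishes, and this map factors through $P^+\tw c$.

It remains to see that $\Hom(\Q\tw j,P^+\tw c)=0$. For this we may replace $P^+$ by $M(W)[i]$, with $W$ smooth projective and $i\ge0$. For $i>0$ the group vanishes by (M2), because $\Q\tw j[-i]\in\DM_{<0}$. For $i=0$ it is $\QCH_j(W\times\A^c)$, which is zero since $j<c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chow}]
Set $c:=r+1$ and $U:=\p^n\setminus Y$. The affine cone $\hat Y$ is $c$-divisible by assumption. So is $\A^{n+1}$, as we see by taking all the equations to be zero. Since $\QCH_{n+1}(\A^{n+1})\neq0$, Lemma \ref{weight} gives $r\le n$.

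Now $\A^{n+1}\setminus\hat Y=\mathcal O_U(-1)^\times$, so $U$ is $c$-divisible by Lemma \ref{formal} (i) and (iii). For $0\le j\le r$, consider the exact sequence
$$\Hom(\Q\tw j,M(U)[-1])\to\QCH_j(Y)\to\QCH_j(\p^n)\to\QCH_j(U).$$
By Lemma \ref{weight}, the first arrow and the last group are zero. Hence the middle arrow is bijective.
\end{proof}

\section{Level planes}\label{level}

This section contains the proof of Proposition \ref{planes}. We need the following existence result.

\begin{thm}[{\cite[Th\'eor\`eme 2.1]{DM}}]\label{dm}
Consider $u$ forms of positive degrees $\epsilon_1,\dots,\epsilon_u$ on $K^N$, and let $c\ge1$. If
$$c(N-c)\ge\sum_{l=1}^u\binom{\epsilon_l+c-1}{\epsilon_l}\qquad\text{and}\qquad N\ge2c-1+u,$$
then these forms all vanish on some vector subspace of dimension $c$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{planes}]
We start from the identity
\begin{equation}\label{sum}
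b_c(e)=\sum_{j=1}^e\frac1c\binom{j+c-1}{j}.
\end{equation}
Each term is at least $1$, and the term $j=3$ is $(c+1)(c+2)/6\ge c$. This proves the last sentence of the proposition.

Now let $S$ and $g_1,\dots,g_m$ be given. By Lemma \ref{formal} (i) we may stratify $S$, and thus suppose it smooth. Let $U$ be the complement of $Z(g_1,\dots,g_m)$ in $S\times\A^N$. As $N\ge c$, the scheme $S\times\A^N$ is $c$-divisible. So it is enough to show that the smooth scheme $U$ is $c$-divisible.

Let $G$ be the Grassmannian of $c$-dimensional vector subspaces of $K^N$. Consider the closed subset
$$I:=\{(\sigma,x,L)\in U\times G\ :\ \text{each }g_i(\sigma,\cdot)\text{ is constant on }x+L\}.$$

We first check that the projective morphism $I\to U$ is onto. Given $(\sigma,x)$, expand
$$g_i(\sigma,x+v)=g_i(\sigma,x)+\sum_{j=1}^{e_i}g_{ij}(v),$$
where $g_{ij}$ is a form of degree $j$. The fiber of $I$ consists of the subspaces $L$ on which these $\sum_ie_i$ forms vanish. By \eqref{sum}, our two inequalities are exactly those of Theorem \ref{dm}. Hence the fiber is nonempty.

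Next we check that $I$ is $c$-divisible. Let $Q$ be the total space of the universal quotient bundle on $G$; it parametrizes the affine $c$-planes in $\A^N$. The map
$$S\times\A^N\times G\to S\times Q,\qquad(\sigma,x,L)\mapsto(\sigma,x+L)$$
is a Zariski locally trivial $\A^c$-bundle. Consider the pairs $(\sigma,\Lambda)$ such that the $g_i(\sigma,\cdot)$ are constant on $\Lambda$, with values which are not all zero. They form a locally closed subset of $S\times Q$, whose full preimage is $I$. So $I$ is $c$-divisible by Lemma \ref{formal} (ii).

Lemma \ref{formal} (iv) now shows that $U$ is $c$-divisible.
\end{proof}

\section{Pencils}\label{pencils}

In this section we establish the two small steps, and deduce the main theorem.

\begin{proof}[Proof of Proposition \ref{steps}]
Throughout, $\mathbf g$ is a system of polynomials on $S\times\A^N$ with degrees bounded by $\ee$.

(i) Let $Z:=Z(f_1,f_2,\mathbf g)$, with $f_1,f_2$ of degree at most $e$. We introduce a new parameter $y$, and set
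$$V:=Z(0,\mathbf g),\qquad V_1:=Z(f_1,\mathbf g),\qquad H:=Z(f_2+yf_1,\mathbf g).$$
The first two are taken over the base $S$, and the third over the base $S\times\A^1$. All three are $(c+1)$-divisible by assumption.

On the open subset $\{f_1\ne0\}$ of $H$ we can solve for $y$. This subset is therefore isomorphic to $V\setminus V_1$, which is $(c+1)$-divisible. Its complement in $H$ is $Z\times\A^1$, which is then $(c+1)$-divisible too. By Lemma \ref{formal} (ii), $Z$ is $c$-divisible.

(ii) Let $Z:=Z(f,\mathbf g)$, with $f$ of degree at most $e$. We introduce a new variable $z$. Both $zf$ and $z$ have degree at most $e+1$, so the subschemes $Z(z,\mathbf g)\subset Z(zf,\mathbf g)$ of $S\times\A^{N+1}$ are $c$-divisible. Hence so is their difference, which is $Z\times\Gm$. By Lemma \ref{formal} (iii), $Z$ is $c$-divisible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $a:=\sum_{i\ge s-k}(d-d_i)$ and $N:=n+1+a$. Inequality \eqref{new} reads
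$$N\ge c+b_c(d)+\sum_{i<s-k}b_c(d_i).$$
Since $d\ge3$, Proposition \ref{planes} gives
$$D(N,\,r+k+1;\ d_1,\dots,d_{s-k-1},d).$$
Applying step (i) $k$ times to the last degree, we obtain
$$D(N,\,r+1;\ d_1,\dots,d_{s-k-1},\underbrace{d,\dots,d}_{k+1}).$$
Applying step (ii) $a$ times, we lower the last $k+1$ degrees to $d_{s-k},\dots,d_s$, and obtain $D(n+1,r+1;d_1,\dots,d_s)$. We conclude by Proposition \ref{chow}.
\end{proof}

\section{Cases of the conjecture}\label{cases}

We begin with small degrees.

\begin{proof}[Proof of Corollary \ref{small}]
(i) Take $k=s-1$, so that $c=r+s$. Since $b_c(3)=(c^2+6c+11)/6$, inequality \eqref{new} becomes
$$n\ge3r+\sum_{i=1}^sd_i+\frac{(c-1)(c-5)}6 .$$
The last term is nonpositive for $1\le c\le5$.

(ii) The known cases $r=0$ and $d=2$ follow from our propositions, in any characteristic. For $r=0$, use Proposition \ref{planes} with $c=1$. For $d=2$ and $n\ge2r+2s$, the same proposition gives $D(n+1,r+s;2)$, and we apply step (i) $s-1$ times. In both cases Proposition \ref{chow} concludes.

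So let $r\ge1$ and $d\ge3$. The assumptions give
$$rd+\sum_i(d_i-1)\le n-s\le8,$$
hence $d\le4$. If $d=3$, then $3r+s\le7$, so $r+s\le5$ and (i) applies. If $d=4$, then $r=1$, and either the type is $(2,4)$ with $n=10$, or it is $(4)$ with $n\ge8$. The latter case is covered by Theorem \ref{main}, since $1+b_2(4)=8$.
\end{proof}

We turn to separated variables. Fix a partition of $N$ variables into $c$ blocks of size at least $d$, the first having size at least $d+1$. We call a polynomial \emph{split} if it has degree at most $d$ and none of its monomials involves two different blocks.

\begin{lemma}\label{block}
For every $S$ and every split polynomial $g$ on $S\times\A^N$, the scheme $Z(g)$ is $c$-divisible.
\end{lemma}

\begin{proof}
We argue by induction on $c$. The case $c=1$ is given by Proposition \ref{planes}. For $c>1$, we may suppose $S$ smooth. Write $g=g'(x')+g''(x'')$, where $x''\in\A^{N''}$ is the last block and $x'\in\A^{N'}$. Note that $N'\ge c$.

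Let $T$ be the reduced scheme of pairs $(\sigma,\ell)$, where $\ell\subset\A^{N''}$ is an affine line on which $g''(\sigma,\cdot)$ has degree at most $1$. Let $J\to T$ be the universal line. It is closed in $S\times\A^{N''}\times\p^{N''-1}$. It surjects onto $S\times\A^{N''}$, since each fiber is defined by $d-1$ forms in $N''\ge d$ variables. Set $I:=J\times\A^{N'}$, and let $I_0\subset I$ be the preimage of $Z(g)$.

Stratify $T$ so that, over each stratum $T_\alpha$, the bundle $J$ is trivial and $g''$ is either constant on all the lines or on none of them. In the first case, call $\gamma\in\mathcal O(T_\alpha)$ its value. The part of $I_0$ over $T_\alpha$ is then $Z(g'+\gamma)\times\A^1$, which is $c$-divisible by induction. In the second case we can solve $g=0$ for the point of $\ell$. This part is then isomorphic to $T_\alpha\times\A^{N'}$, which is $c$-divisible as well.

Thus $I_0$ is $c$-divisible. So is $I$, and hence so is $I\setminus I_0$. By Lemma \ref{formal} (iv) the complement of $Z(g)$ is $c$-divisible, and we conclude by Lemma \ref{formal} (i).
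\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
The proof of Proposition \ref{steps} (i) replaces $f_1,f_2$ by one of $0$, $f_1$, $f_2+yf_1$, and these are split if $f_1$ and $f_2$ are. Starting from Lemma \ref{block} with $c=r+s$, it therefore shows by induction on $i\le s$ that any $i$ split polynomials define an $(r+s+1-i)$-divisible scheme. For $i=s$, we find that the cone $\hat Y$ is $(r+1)$-divisible. The proof of Proposition \ref{chow} now applies.

For diagonal equations any partition is allowed, and a suitable one exists when $n\ge(r+s)d$.
\end{proof}

\section{Reduction to hypersurfaces}\label{reduction}

In this section $K=\C$, and we prove the following statement.

\begin{pro}\label{hyp}
Let $d\ge3$, and suppose that Conjecture \ref{conj} holds for all smooth complex hypersurfaces of degree $d$. Then $D(N,c;d)$ holds whenever $c\ge1$ and $N>cd$.
\end{pro}

Let us first deduce Theorem \ref{red}. Set $a:=\sum_i(d-d_i)$. The inequality of Conjecture \ref{conj} says that $n+1+a>(r+s)d$, so $D(n+1+a,r+s;d)$ holds. Applying step (i) $s-1$ times and step (ii) $a$ times, we get $D(n+1,r+1;d_1,\dots,d_s)$. Proposition \ref{chow} concludes.

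To prove Proposition \ref{hyp}, we spread a decomposition of the diagonal over the whole space of equations, in the manner of \cite{V4}. Set $m:=N-2$. Let $B$ be the affine space of forms of degree $d$ in $N$ variables, and let $p:\cX\to B$ be the universal zero scheme in $B\times\p^{m+1}$. The variety $\cX$ is smooth, being a vector bundle over $\p^{m+1}$. We write $h$ for the hyperplane class, and $h_1,h_2$ for its two pull-backs to $\cX\times_B\cX$. Finally, $X$ is the generic fiber of $p$, defined over $F:=\C(B)$.

\begin{lemma}\label{generic}
The restriction $\QCH_{\dim\cX}(\cX\times_B\cX)\to\QCH_m(X\times_FX)$ is injective.
\end{lemma}

\begin{proof}
The complement of the diagonal $\Delta$ in $\cX\times_B\cX$ is a vector bundle over the complement of the diagonal in $\p^{m+1}\times\p^{m+1}$. Hence the first group is spanned by $\Delta$ and the classes $h_1^jh_2^{m-j}$, for $0\le j\le m$. These are linearly independent in the cohomology of the geometric generic fiber, because a smooth hypersurface of degree $d\ge3$ has nonzero primitive cohomology.
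\end{proof}

\begin{lemma}\label{factor}
Under the assumptions of Proposition \ref{hyp}, there is a smooth scheme $\cT$, projective over $B$, with the following property. For every $S\to B$, the endomorphism of $M(\cX_S)$ defined by
$$\Pi:=\Delta-\frac1d\sum_{j<c}h_1^jh_2^{m-j}$$
factors through $M(\cT_S)\tw c$.
\end{lemma}

\begin{proof}
The field $\bar F$ is isomorphic to $\C$, and $(j+1)d\le N-1$ for $j<c$. Hence $\QCH_j(X_{\bar F})=\Q h^{m-j}$ for $j<c$. The generalized Bloch--Srinivas decomposition (\cite{Pa}, \cite[Theorem 10.29]{V2}) then gives, over $\bar F$,
$$\Delta=\sum_{j<c}\alpha_j\times h^{m-j}+\Gamma .$$
Here $\alpha_j$ has codimension $j$, and $\Gamma$ is supported on $W\times X_{\bar F}$, where $W$ is closed of pure codimension $c$.

Since $\Pi_*h^{m-j}=0$ for $j<c$, composing with $\Pi$ yields $\Pi=\Pi\circ\Gamma$ over $\bar F$. Let $T\to W$ be a resolution, and lift $\Gamma$ to $T\times X_{\bar F}$. We obtain $\Pi=v\circ u$, where $u\in\QCH_{m-c}(X_{\bar F}\times T)$ is the transposed graph of $T\to X_{\bar F}$, and $v\in\QCH_m(T\times X_{\bar F})$.

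These data are defined over a finite extension $F'$ of $F$. Viewing $T$ as an $F$-scheme and dividing $v$ by $[F':F]$, we get such a factorization over $F$. Choose a smooth model $\cT$ of $T$, projective over $B$, and extend $u$ and $v$ by taking closures. By Lemma \ref{generic}, the equality $\Pi=v\circ u$ holds over all of $B$. Now apply (M3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
We first treat a polynomial $g$ which is homogeneous of degree $d$. It corresponds to a morphism $S\to B$. By (M3), the classes $h^j$ and $h^{m-j}/d$ on $\cX$ define morphisms
$$\lambda_j:M(\cX_S)\to M(S)\tw j,\qquad\mu_j:M(S)\tw j\to M(\cX_S)\qquad(0\le j<c).$$
The composite $\lambda_i\mu_j$ is given by the class $p_*h^{m+i-j}/d$, of codimension $i-j$ on the affine space $B$. So it is the identity for $i=j$ and zero otherwise. Moreover $\sum_j\mu_j\lambda_j=1-\Pi$. Hence
$$\lambda=(\lambda_j):M(\cX_S)\to\bigoplus_{j<c}M(S)\tw j$$
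is a split surjection whose kernel is the image of the projector $\Pi$. By Lemma \ref{factor}, this kernel belongs to $\DM\tw c$.

On the other hand, $\lambda$ consists of the first $c$ components of the push-forward
$$M(\cX_S)\to M(S\times\p^{m+1})=\bigoplus_{j=0}^{m+1}M(S)\tw j,$$
and the remaining summands belong to $\DM\tw c$. This push-forward therefore becomes an isomorphism in the quotient category $\DM/\DM\tw c$, so its cone lies in $\DM\tw c$. In other words, $(S\times\p^{m+1})\setminus\cX_S$ is $c$-divisible. By Lemma \ref{formal} (iii) and (i), so is $Z(g)\subset S\times\A^N$.

Finally, let $g$ be any polynomial of degree at most $d$, and let $\tilde g(x_0,x)$ be its homogenization in degree $d$. The homogeneous case, in $N+1$ and in $N$ variables, shows that $Z(\tilde g)$ and $Z(\tilde g)\cap\{x_0=0\}$ are $c$-divisible. Their difference is isomorphic to $Z(g)\times\Gm$. Hence $Z(g)$ is $c$-divisible, by Lemma \ref{formal} (i) and (iii).
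\end{proof}

\begin{thebibliography}{Voe2}

\bibitem[BEL]{BEL} S. Bloch, H. Esnault, M. Levine, \emph{Decomposition of the diagonal and eigenvalues of Frobenius for Fano hypersurfaces}, Amer. J. Math. 127 (2005), 193--207.

\bibitem[Bo]{Bo} M. V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem[BS]{BS} M. V. Bondarko, V. A. Sosnilo, \emph{Detecting effectivity of motives, their weights, connectivity, and dimension via Chow-weight (co)homology}, arXiv:1411.6354.

\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CH]{CH} A. Corti, M. Hanamura, \emph{Motivic decomposition and intersection Chow groups I}, Duke Math. J. 103 (2000), 459--522.

\bibitem[DM]{DM} O. Debarre, L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.

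\bibitem[ELV]{ELV} H. Esnault, M. Levine, E. Viehweg, \emph{Chow groups of projective varieties of very small degree}, Duke Math. J. 87 (1997), 29--58.

\bibitem[HI]{HI} A. Hirschowitz, J. N. Iyer, \emph{Hilbert schemes of fat $r$-planes and the triviality of Chow groups of complete intersections}, arXiv:0903.5018.

\bibitem[Hou]{Hou} X.-D. Hou, \emph{A note on the proof of a theorem of Katz}, Finite Fields Appl. 11 (2005), 316--319.

\bibitem[Jia]{Jiang} Q. Jiang, \emph{On the Chow theory of projectivizations}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[Jin]{Jin} F. Jin, \emph{Borel--Moore motivic homology and weight structure on mixed motives}, Math. Z. 283 (2016), 1149--1183.

\bibitem[Ke]{Ke} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem[Ot]{Ot} A. Otwinowska, \emph{Remarques sur les groupes de Chow des hypersurfaces de petit degr\'e}, C. R. Acad. Sci. Paris S\'er. I 329 (1999), 51--56.

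\bibitem[Pa]{Pa} K. H. Paranjape, \emph{Cohomological and cycle-theoretic connectivity}, Ann. of Math. 139 (1994), 641--660.

\bibitem[Ro]{Ro} A. A. Roitman, \emph{Rational equivalence of zero-dimensional cycles}, Mat. Sb. 89 (1972), 569--585.

\bibitem[Voe1]{Voe1} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143 (2000), 188--238.

\bibitem[Voe2]{Voe2} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010), 671--685.

\bibitem[V1]{V1} C. Voisin, \emph{Sur les groupes de Chow de certaines hypersurfaces}, C. R. Acad. Sci. Paris S\'er. I 322 (1996), 73--76.

\bibitem[V2]{V2} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem[V3]{V3} C. Voisin, \emph{Coniveau $2$ complete intersections and effective cones}, Geom. Funct. Anal. 19 (2010), 1494--1513.

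\bibitem[V4]{V4} C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 449--475.

\end{thebibliography}

\end{document}
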